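\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\ro}{\mathrm{o}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{Weyl formulae for singular metrics with a general sound speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The acoustic modes of a gas giant are modeled by the eigenfunctions of a metric $g=c^{-2}\bar g$ whose sound speed $c$ vanishes at the boundary. We compute the eigenvalue asymptotics without prescribing any rate of vanishing. One formula holds, whenever the spectrum is discrete and the volume infinite, for every measurable speed that increases with depth and varies slowly along the boundary. For $g=u^{-\alpha(y)}\bar g$, where $u$ is the depth, the formula is explicit and uniform across the critical exponent. It holds for all exponents $\alpha$ with modulus of continuity $\varpi$ if and only if $\varpi(r)\ln r\to0$. This solves, in optimal form, a problem of Colin de Verdi\`ere, Dietze and Tr\'elat. At the endpoint $\alpha=2$ we find a fourth regime, in which a single radial mode carries almost all the spectrum, and we give an exact equivalent of the counting function.
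\end{abstract}

\section{Introduction}

\subsection{Acoustic modes of gas giants}

Sound in a planet travels along the geodesics of the metric $g=c^{-2}\bar g$, where $\bar g$ is the ambient metric and $c$ is the sound speed. In a gas giant, $c$ tends to zero with the depth $u$, so that $g$ is singular at the surface. The model of \cite{HIKM} takes $c$ proportional to $u^{\alpha/2}$ with $0<\alpha<2$. For this model, in dimension $n+1$, Colin de Verdi\`ere, Dietze, de Hoop and Tr\'elat \cite[Theorem 1]{CDHT} give an equivalent of the eigenvalue counting function $N(\lambda)$. It is an explicit multiple of $\lambda^{(n+1)/2}$, of $\lambda^{(n+1)/2}\ln\lambda$ or of $\lambda^{n/(2-\alpha)}$, according to whether $\alpha$ is smaller than, equal to or larger than $\alpha_c=2/(n+1)$.

\subsection{Beyond power laws}

An exact power is an idealization. The equation of state changes with depth, phase transitions make $c$ jump, and surface conditions change from place to place. The last effect is studied in \cite{CDT}, where $\alpha$ is a $C^1$ function on the boundary. The extension to H\"older exponents and continuous $\bar g$ is left there as an open problem. In another direction, \cite{CPR} treats singularities that are not powers, but obtains an equivalent of $N(\lambda)$ only when the truncated volume is slowly varying, which excludes the supercritical range.

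In this paper we drop the power law altogether. We show that the spectrum is governed by a family of one-dimensional operators, one below each boundary point, and we determine how much lateral regularity this requires.

\section{Mathematical model and main results}

\subsection{Mathematical model}

Let $X$ be a smooth compact connected manifold of dimension $d=n+1\geq2$, with boundary $M\neq\emptyset$ and a collar $[0,1]_u\times M_y$. We write $X_a=(0,a)\times M$. Let $\bar g$ be a \emph{continuous} Riemannian metric on $X$, and let $G$ be its restriction to $M$. Let $c>0$ be a Borel function on $X\setminus M$ such that $c$ and $1/c$ are locally bounded. We set
$$
g=c^{-2}\bar g,\qquad w=c^{1-n},\qquad \rho=c^{-1-n}.
$$
Replacing $(c,\bar g)$ by $(\kappa c,\kappa^2\bar g)$ with $\kappa>0$ continuous on $X$, we assume that $|du|_{\bar g}=1$ on $M$. The operator $\triangle_g$ is defined in $L^2(X,dv_g)$, where $dv_g=\rho\,dv_{\bar g}$, by closing the form
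$$
\cE(f)=\int_X w\,|\nabla f|_{\bar g}^2\,dv_{\bar g},\qquad f\in C_0^\infty(X\setminus M).
$$
When its spectrum is discrete, $\lambda_1\leq\lambda_2\leq\cdots$ are its eigenvalues and $N(\lambda)=\#\{j\mid\lambda_j\leq\lambda\}$. Our two assumptions are the following.
\begin{itemize}
\item[(H1)] There exists $C_0$ such that $c(u,y)\leq C_0\,c(u',y)$ for $0<u\leq u'\leq1$ and $y\in M$.
\item[(H2)] $\sup\{|\ln c(u,y)-\ln c(u,y')|\ \mid\ d_G(y,y')\leq u\}\to0$ as $u\to0$.
\end{itemize}
Both hold for every nondecreasing function $c=c(u)$. By subdividing paths, (H2) implies the same property with $d_G(y,y')\leq Ku$, for any fixed $K$.

\paragraph{The vertical operators.}
Fix $y\in M$ and regard $c,w,\rho$ as functions of $u$. For $\lambda>0$, $\omega\geq0$ and an open interval $I\subset(0,1)$, let $\nu_y(\lambda,\omega;I)$ be the index (see Appendix~\ref{app:var}) on $C_0^\infty(I)$ of
$$
q_{\lambda,\omega}(f)=\int\big(wf'^2+\omega\,wf^2-\lambda\,\rho f^2\big)\,du .
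$$
With $\gamma_n=(4\pi)^{-n/2}/\Gamma(\frac n2+1)$, we set
$$
T_y(\lambda;I)=\int_0^{+\infty}\nu_y(\lambda,\omega;I)\,d(\omega^{n/2}),\qquad
W(\lambda;I)=\gamma_n\int_MT_y(\lambda;I)\,dv_G(y),
$$
and we omit $I$ when $I=(0,1)$. If $c/u\to+\infty$ as $u\to0$, or if $\inf I>0$, then the Dirichlet operator
$$
H_{y,\lambda}=-w^{-1}\partial_u\,w\,\partial_u-\lambda c^{-2}\qquad\text{in }L^2(I,w\,du)
$$
is bounded below and has a discrete spectrum, by the Hardy inequality \eqref{hardy} below. Denoting its negative eigenvalues by $-\omega_1<-\omega_2<\cdots$, we have $T_y=\sum_j\omega_j^{n/2}$. Thus
\begin{equation}\label{defW}
W(\lambda)=\gamma_n\int_M\Tr\,(H_{y,\lambda})_-^{n/2}\,dv_G(y).
\end{equation}

\subsection{Main results}

\subsubsection{The general Weyl law}

\begin{theorem}\label{thmA}
Assume (H1) and (H2). The spectrum of $\triangle_g$ is discrete if and only if $c(u,y)/u\to+\infty$ as $u\to0$, uniformly in $y$. In that case:
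\begin{itemize}
\item[(i)] If $v_g(X)<+\infty$, then $N(\lambda)\sim\gamma_d\,v_g(X)\lambda^{d/2}$.
\item[(ii)] If $v_g(X)=+\infty$, then for every $\eps\in(0,1)$ and all large $\lambda$,
$$
W((1-\eps)\lambda)\leq N(\lambda)\leq W((1+\eps)\lambda).
$$
In other words, $\lambda_j\sim W^{-1}(j)$ as $j\to+\infty$.
\item[(iii)] If $v_g(X)=+\infty$ and $W(2\lambda)=\rO(W(\lambda))$, then $N(\lambda)\sim W(\lambda)$. The condition on $W$ holds as soon as there exist $\theta<1$ and $C$ such that
\begin{equation}\label{sublinear}
c(u',y)\leq C(u'/u)^\theta c(u,y)\qquad\text{for }0<u\leq u'\leq1,\ y\in M.
\end{equation}
\end{itemize}
\end{theorem}

\subsubsection{Variable exponents}

Given $\alpha\in[0,2)$, we set as in \cite{CDHT}
$$
\beta=\frac{2\alpha}{2-\alpha},\quad\beta_c=\frac2n,\quad\delta_H=n\Big(1+\frac\beta2\Big),\quad
P_\omega=-\partial_x^2+\frac{n\beta}{4}\Big(\frac{n\beta}{4}+1\Big)\frac1{x^2}+\omega x^\beta .
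$$
For $\beta>\beta_c$, let $A(\beta,n)=\gamma_n\sum_j\mu_j^{-\delta_H/2}$, where the $\mu_j$ are the eigenvalues of $P_1$ on $(0,+\infty)$. We define
$$
\Theta(\beta)=1\quad\text{if }\beta\leq\beta_c,\qquad
\Theta(\beta)=\Big(\frac{n\beta}2-1\Big)\frac{A(\beta,n)}{\gamma_d}\quad\text{if }\beta>\beta_c .
$$
We will see that $\Theta$ is continuous. Let $x(u,y)=\int_0^uc(u',y)^{-1}du'$ be the vertical travel time.

\begin{theorem}\label{thmB}
Assume (H1) and (H2). Assume that, for some continuous $\alpha:M\to[0,2)$,
\begin{equation}\label{RV}
\frac{c(su,y)}{c(u,y)}\longrightarrow s^{\alpha(y)/2}\quad\text{as }u\to0,\text{ uniformly in }(s,y)\in[\tfrac12,1]\times M.
\end{equation}
Then, with $\Theta=\Theta(\beta(y))$ on the collar and $\Theta=1$ elsewhere,
\begin{equation}\label{explicit}
N(\lambda)\sim\Phi(\lambda):=\gamma_d\,\lambda^{d/2}\int_{X\setminus\{x<\lambda^{-1/2}\}}\Theta\,dv_g .
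\end{equation}
\end{theorem}

Suppose that $g=u^{-\alpha(y)}\tilde g$ on the collar, with $\tilde g$ continuous. After normalization, $c=\kappa(y)u^{\alpha(y)/2}$, so that (H1) and \eqref{RV} hold. The next theorem gives the exact regularity needed for $\alpha$. Let $\varpi$ be continuous, concave and increasing, with $\varpi(0)=0$. Let $C^\varpi$ be the set of $\alpha:M\to[0,2)$ such that $\alpha(y)-\alpha(y')=\rO(\varpi(d_G(y,y')))$.

\begin{theorem}\label{thmC}
Let $\ell_\varpi=\limsup_{r\to0}\varpi(r)|\ln r|$.
\begin{itemize}
\item If $\ell_\varpi=0$, then \eqref{explicit} holds for every $\alpha\in C^\varpi$ and every continuous $\tilde g$.
\item If $\ell_\varpi>0$, then on every $X$ and for every $\eps>0$ there exist a smooth $\tilde g$ and $\alpha\in C^\varpi$ such that $\liminf_{\lambda\to+\infty}N(\lambda)/\Phi(\lambda)\leq\eps$. If $\ell_\varpi=+\infty$, this is also true with $\eps=0$.
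\end{itemize}
\end{theorem}

\begin{remark}
For constant $\alpha$, computing the integral in \eqref{explicit} gives the three cases of \cite[Theorem 1]{CDHT}. For $\alpha$ and $\tilde g$ of class $C^1$, it gives the two cases of \cite[Theorem 1.3]{CDT}. Indeed, $\Phi$ is the truncated volume term if $\max\beta\leq\beta_c$. Otherwise $\Phi(\lambda)\sim\int_{\{\beta\geq\bar\beta\}}A(\beta,n)\lambda^{\delta_H/2}dv_{h_0}$ for any $\bar\beta\in(\beta_c,\max\beta)$, where $h_0=x^\beta c^{-2}G$. The problem stated after that theorem in \cite{CDT} is the case where $\varpi$ is a power.
\end{remark}

\subsubsection{Concave profiles and the endpoint $\alpha=2$}

When $c/u$ tends to infinity slowly, $N$ grows faster than any power, and Theorem~\ref{thmA}(ii) does not give an equivalent of $N$. We obtain one for every concave profile.

\begin{theorem}\label{thmD}
Assume that $c=c(u)$ on the collar, that $c$ is nondecreasing near $0$, that $c/u\to+\infty$ and that $v_g(X)=+\infty$. Assume that $\bar g=du^2+G+\rO(u^{\theta_0})$ for some $\theta_0>0$.
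\begin{itemize}
\item[(i)] If $c$ is concave near $0$, then $N(\lambda)\sim W(\lambda)$.
\item[(ii)] If moreover $uc'(u)/c(u)\to1$ as $u\to0$, then the lowest eigenvalue of $H_{y,\lambda}$ alone gives the leading term of \eqref{defW}, and
$$
N(\lambda)\sim\gamma_n\,v_G(M)\left(\frac{2e^{-\gamma_E}}{z(\lambda)}\right)^n .
$$
Here $\gamma_E$ is Euler's constant, and $z(\lambda)$ is the depth $z$ for which the lowest Dirichlet eigenvalue of $-\rho^{-1}\partial_uw\partial_u$ on $(0,z)$ equals $\lambda$.
\item[(iii)] Concavity cannot be omitted from (i): for every $n\geq2$ there is an example, with $\bar g$ smooth, in which $\limsup_{\lambda\to+\infty}N(\lambda)/W(\lambda)=+\infty$.
\end{itemize}
\end{theorem}

Every smooth $\bar g$ has the required form after a change of collar that preserves $u$ (see Step 1 in Section~\ref{sec:collar}).

\begin{corollary}\label{cor}
Let $\bar g$ be as in Theorem~\ref{thmD} and let $c=u|\ln u|^p$ near $M$, with $p>0$. Let $-a_1=-2.338\ldots$ be the largest zero of the Airy function, and let $L=(2\sqrt\lambda/n)^{1/p}$. Then
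$$
N(\lambda)\sim\gamma_n\,v_G(M)\,(2e^{-\gamma_E})^n\exp\Big(nL-a_1\big(2nL/p\big)^{1/3}+n-1\Big).
$$
\end{corollary}

\begin{remark}
For constant powers, the leading term goes back to Vulis and Solomyak \cite{VS} and to M\'etivier \cite{Met}. Writing it through an operator-valued symbol, as in \eqref{defW}, is a classical idea in the theory of degenerate elliptic operators (see \cite{Lev}), and Theorem~\ref{thmA}(i) is the usual Weyl formula. The point of Theorem~\ref{thmA} is that it requires no homogeneity, no growth condition on $N$ and no derivative of $c$.

Chitour, Prandi and Rizzi \cite{CPR} work under convexity, curvature and injectivity radius assumptions, with metrics that need not be conformally singular. When the truncated volume is not slowly varying, they obtain two-sided bounds and leave open the existence of an exact law. Theorem~\ref{thmA} provides one for all warped products $dx^2+c^{-2}G$ with $c$ nondecreasing in $x$ (set $du=c\,dx$).

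For $p\leq1$ the metric of Corollary~\ref{cor} is complete, and the discreteness of the spectrum is the phenomenon studied by Donnelly and Li \cite{DL}. Rapidly growing counting functions also occur for horns \cite{BL}. Logarithmic moduli of continuity are familiar thresholds in variational problems with variable exponents \cite{Zh}.
\end{remark}

\section{Proofs of Theorems \ref{thmA} to \ref{thmD}}

At depth $u$, assumption (H2) lets us freeze $y$ only over lateral distances of order $u$. We must therefore cut the collar both horizontally and vertically, and nothing says that a given cut costs few eigenvalues. We get around this by averaging over the position of the cuts, in the spirit of the sliding method of Conlon, Lieb and Yau \cite{CLY}. This gives a comparison that is valid for all $\lambda$ (Section~\ref{sec:collar}), and Theorem~\ref{thmA} follows. Theorem~\ref{thmB} is then a one-dimensional computation, and Theorem~\ref{thmC} rests on a homogenization effect. Theorem~\ref{thmD} needs a different argument, because $\lambda$ can no longer be modified.

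The variational rules (R1)--(R3), and the notation $\cN(\lambda;\Omega)$ for Dirichlet counting functions, are in Appendix~\ref{app:var}. Functions are real-valued, and $C$ denotes constants that may change from line to line.

\subsection{One-dimensional estimates}

We fix $y$ and omit it. If $f$ vanishes near $0$, (H1) gives $w(u)^{1/2}|f(u)|\leq C_0^{(n-1)/2}\int_0^uw^{1/2}|f'|$. The classical Hardy inequality then yields
\begin{equation}\label{hardy}
\int_0^a\frac{wf^2}{u^2}\,du\leq C_H\int_0^awf'^2\,du,\qquad C_H=4C_0^{n-1},
\end{equation}
with no condition at $u=a$. For $s\geq1$ we have $q_{s\lambda,s\omega}\leq s\,q_{\lambda,\omega}$, hence
\begin{equation}\label{absorb}
s^{n/2}\,T(\lambda;I)\leq T(s\lambda;I).
\end{equation}
So a factor $1+\rO(\eps)$ in front of $T$ or $W$ can always be absorbed into $\lambda$.

\begin{lemma}\label{lem1d}
Assume (H1).
\begin{itemize}
\item[(a)] There exists $C=C(n,C_0)$ such that
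$$
T(\lambda;(a,b))\leq C\lambda^{d/2}\int_{a/4}^b\rho\,\mathbf 1_{\{c\leq C\sqrt\lambda\,u\}}\,du.
$$
\item[(b)] If $c/u\to+\infty$, then $T((1+\eps)\lambda)\leq T(\lambda)+\sqrt\eps\,T(2\lambda)$ for $0<\eps<1$.
\item[(c)] If \eqref{sublinear} holds, then $T(2\lambda)\leq CT(\lambda)+C\lambda^{d/2}$, uniformly in $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (R2) we may replace $c(u)$ by $\sup_{(0,u]}c$, and so assume that $c$ is nondecreasing. By \eqref{hardy},
$$
q_{\lambda,\omega}(f)\geq\int w\Big(\frac12f'^2+\Big(\frac1{8u^2}+\omega-\frac\lambda{c^2}\Big)f^2\Big)du.
$$
We apply Neumann bracketing to the right-hand side, with the intervals $J=(r,2r)$, $r=2^{-k}b$, that meet $(a,b)$. Set $\Lambda=\lambda/c(r)^2$. The interval $J$ contributes nothing unless $\Lambda r^2>1/32$. In that case we cut it further into the intervals $J_i=J\cap\{2^i\leq c/c(r)<2^{i+1}\}$, $i\geq0$. On $J_i$ the weight $w$ varies by a bounded factor, so the index is at most $1+Cr\sqrt\Lambda\leq C'r\sqrt\Lambda$. This index vanishes when $\omega\geq4^{-i}\Lambda$. Hence $J$ contributes to $T$ at most $Cr\Lambda^{d/2}\leq2C\lambda^{d/2}\int_{r/2}^r\rho$. Finally, $c\leq C\sqrt\lambda\,u$ on $(r/2,r)$.

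(b) Let $B_1,B_2\geq0$ be the negative parts of $H_\lambda$ and $H_{2\lambda}$. They have finite rank. Since $H_{(1+\eps)\lambda}=(1-\eps)H_\lambda+\eps H_{2\lambda}$, the min-max principle gives
$$
T((1+\eps)\lambda)\leq\Tr\big((1-\eps)B_1+\eps B_2\big)^{n/2}.
$$
If $n\geq2$, we use the convexity of $B\mapsto\Tr\,B^{n/2}$. If $n=1$, we use $\Tr(B+B')^{1/2}\leq\Tr\,B^{1/2}+\Tr\,B'^{1/2}$, which is the triangle inequality for the trace norm of $f\mapsto(B^{1/2}f,B'^{1/2}f)$.

(c) Let $v^*(\lambda)=\int_0^1\rho\,\mathbf 1_{\{c\leq\sqrt\lambda u\}}du$. Now $c$ varies by a bounded factor on dyadic intervals, and Dirichlet bracketing on these gives $T(\lambda)\geq C^{-1}\lambda^{d/2}v^*(\lambda/C)$. Given $K$, by \eqref{sublinear} there exists $R>1$ such that, for $u\leq1/R$, the inequality $c(u)\leq\sqrt{K\lambda}\,u$ implies $c(Ru)\leq\sqrt\lambda\,Ru$. Moreover $\rho(u)\leq C_R\,\rho(Ru)$. Thus $v^*(K\lambda)\leq C_K(v^*(\lambda)+1)$, and we conclude by (a).
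\end{proof}

\subsection{Comparison on a thin collar}\label{sec:collar}

\begin{proposition}\label{prop}
Assume (H1) and (H2). For every $\eps>0$ there exists $a_0>0$ such that, for all $a\leq a_0$ and \emph{all} $\lambda>0$,
$$
W\big(\lambda/(1+\eps);(0,a)\big)\leq\cN(\lambda;X_a)\leq W\big((1+\eps)\lambda;(0,a)\big).
$$
\end{proposition}

\begin{proof}
We may take $\eps<1/4$ and prove the result with $1+C\eps$ in place of $1+\eps$, where $C$ does not depend on $\eps$. We write $\lambda^+$ for any number of the form $(1+C\eps)\lambda$. Set $L=1/\eps$.

\smallskip\noindent\emph{Step 1: reduction to $\bar g=du^2+G$.}
The inward unit normal to $M$ is $\partial_u+Z$, with $Z$ a continuous vector field on $M$. Let $\phi_u$ be the flow of a smooth vector field close to $Z$. The map $(u,y)\mapsto(u,\phi_u(y))$ preserves $X_a$. For small $a$, it pulls $\bar g$ back to a metric within a factor $1+\eps$ of $du^2+G$. It moves $y$ by $\rO(u)$, so by (H2) it changes $c$ by a factor $1+\ro(1)$. By (R2), we may assume that $\bar g=du^2+G$ on $X_a$.

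\smallskip\noindent\emph{Step 2: slabs.}
We claim that, if $a_0$ is small enough, then
\begin{equation}\label{slab}
\cN(\lambda;I\times M)\leq W(\lambda^+;I),\qquad W(\lambda;I)\leq\cN(\lambda^+;I\times M)
\end{equation}
for all $\lambda$ and all $I=(u_1,u_2)$ with $u_2\leq a_0$ and $u_2\leq e^{L^2+L}u_1$.

Let $K$ be given by Lemma~\ref{localweyl} of Appendix~\ref{app:weyl}, and define $\ell$ by $K\ell^{-2}=\eps/(C_Hu_2^2)$. By \eqref{hardy}, we have $q_{(1+\eps)\lambda,\,\omega+K\ell^{-2}}\leq(1+\eps)q_{\lambda,\omega}$ on $C_0^\infty(I)$. Hence each negative eigenvalue $-\omega_j(y,\lambda)$ of $H_{y,\lambda}$ on $I$ satisfies
\begin{equation}\label{shift}
\omega_j(y,(1+\eps)\lambda)\geq\omega_j(y,\lambda)+K\ell^{-2}.
\end{equation}

Let $D\subset M$ be open, of diameter at most $C_\eps\ell$, and let $D^\ell$ be its $\ell$-neighborhood. The diameter of $D^\ell$ is $\rO_\eps(u_1)$. By (H2), if $a_0$ is small, freezing $c$ at \emph{any} $y\in D^\ell$ changes it on $I\times D^\ell$ by a factor at most $1+\eps$. For the frozen weights the variables separate. The count on $I\times D$ is then $\sum_jN_D(\omega_j(y,\lambda))$, where $N_D(\omega)$ is the number of Dirichlet eigenvalues of $(D,G)$ smaller than $\omega$. The same holds for $D^\ell$. By \eqref{shift}, passing from $\lambda$ to $(1+\eps)\lambda$ puts all these $\omega_j$ in the range where Lemma~\ref{localweyl} applies. With (R2) and \eqref{absorb}, we get for every $y\in D^\ell$
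$$
\cN(\lambda;I\times D)\leq\gamma_nv_G(D^\ell)\,T_y(\lambda^+;I),\qquad
\gamma_nv_G(D)\,T_y(\lambda;I)\leq\cN(\lambda^+;I\times D^\ell).
$$
Averaging the first inequality over $y\in D^\ell$ and the second over $y\in D$, we obtain
\begin{equation}\label{box}
\begin{split}
\cN(\lambda;I\times D)&\leq\gamma_n\int_{D^\ell}T_y(\lambda^+;I)\,dv_G,\\
\gamma_n\int_DT_y(\lambda;I)\,dv_G&\leq\cN(\lambda^+;I\times D^\ell).
\end{split}
\end{equation}

Fix a smooth embedding $M\subset\R^m$ whose induced metric is at most $G$. Consider a grid of cubes $Q\subset\R^m$ of side $\ell/\eps$, and let $Q_r$ be the open cube concentric with $Q$ of side $\ell/\eps+2r$. For small $a_0$, the sets $M\cap Q_\ell$ have $d_G$-diameter $\rO_\eps(\ell)$. There are functions $\chi_Q\in C_0^\infty(Q_\ell)$ such that $\sum\chi_Q^2=1$ and $\sum|\nabla\chi_Q|^2\leq C\ell^{-2}$, and $\ell^{-2}\leq\eps u^{-2}$ for $u\in I$. By (R3) and \eqref{box} with $D=M\cap Q_\ell$,
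$$
\cN(\lambda;I\times M)\leq\gamma_n\int_M\Big(\sum_Q\mathbf 1_{Q_{2\ell}}\Big)T_y(\lambda^+;I)\,dv_G .
$$
By (R1) and \eqref{box} with $D=M\cap Q_{-\ell}$,
$$
\gamma_n\int_M\Big(\sum_Q\mathbf 1_{Q_{-\ell}}\Big)T_y(\lambda;I)\,dv_G\leq\cN(\lambda^+;I\times M).
$$
We now average over all translates of the grid. At every point, the two sums have mean values $(1+4\eps)^m$ and $(1-2\eps)^m$. With \eqref{absorb}, this proves \eqref{slab}.

\smallskip\noindent\emph{Step 3: sliding the slabs.}
Let $I_t=(0,a)\cap(e^t,e^{t+L^2+L})$, and let $\fn(\lambda;I)$ stand for either $\cN(\lambda;I\times M)$ or $W(\lambda;I)$. The intervals $I_{t+k(L^2+L)}$, $k\in\mathbb Z$, are disjoint. Applying (R1) and integrating over $t\in[0,L^2+L]$ gives
$$
\int_\R\fn(\lambda;I_t)\,dt\leq(L^2+L)\,\fn(\lambda;(0,a)).
$$
The intervals $I_{t+kL^2}$ are the traces on $(0,a)$ of a covering of $(0,+\infty)$ with overlaps of logarithmic length $L$. Applying (R3) and integrating over $t\in[0,L^2]$ gives
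$$
L^2\,\fn(\lambda;(0,a))\leq\int_\R\fn(\lambda^+;I_t)\,dt .
$$
We use the last inequality for $\cN$, then \eqref{slab}, then the previous inequality for $W$. The result is $\cN(\lambda;X_a)\leq(1+\eps)W(\lambda^+;(0,a))$. Exchanging $\cN$ and $W$ gives the converse bound, and \eqref{absorb} removes the factors $1+\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

For fixed $a$, rules (R1) and (R3) and Lemma~\ref{lem1d}(a) give
\begin{gather}
\cN(\lambda;X_a)\leq N(\lambda)\leq\cN(\lambda+C_a;X_a)+\cN\big(\lambda+C_a;X\setminus\overline{X_{a/2}}\big),\label{glue}\\
W(\lambda;(0,a))\leq W(\lambda)\leq W(\lambda+C_a;(0,a))+\rO(\lambda^{d/2}).\label{glueW}
\end{gather}
Here $N(\lambda)$ is the rank of the spectral projector, possibly infinite. By Appendix~\ref{app:weyl}, the last term of \eqref{glue} is equivalent to $\gamma_d\,v_g(X\setminus X_{a/2})\lambda^{d/2}$. By domain monotonicity, letting $a\to0$, we also get
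\begin{equation}\label{lower}
\liminf_{\lambda\to+\infty}\lambda^{-d/2}N(\lambda)\geq\gamma_d\,v_g(X).
\end{equation}

\paragraph{Discreteness.}
If $c/u\to+\infty$ uniformly, then $W$ is finite by Lemma~\ref{lem1d}(a). So $N$ is finite, by \eqref{glue} and Proposition~\ref{prop}.

Conversely, suppose that $c(u_k,y_k)\leq Ku_k$ with $u_k\to0$. Set $\tilde c(u)=\sup_{(0,u]}c(\cdot,y_k)$ and $\eta=1/(4C_0K)$. Define $s_0=u_k$ and $s_{i+1}=s_i-\eta\tilde c(s_i)$, stopping at the first $i$ for which $\tilde c(s_{i+1})\geq\tilde c(s_i)/2$. All these points are at least $u_k-2\eta\tilde c(u_k)\geq u_k/2$. Since $\tilde c(u_k/2)>0$, the process stops. Let $r=s_i-s_{i+1}$ at that stage. By (H1) and (H2), $c$ is comparable to $r$ on $[s_{i+1},s_i]\times B(y_k,r)$, uniformly in $k$. Bump functions on these boxes have bounded Rayleigh quotients, and infinitely many have disjoint supports. Hence the spectrum is not discrete.

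\paragraph{Case (i).}
By Proposition~\ref{prop} and Lemma~\ref{lem1d}(a), $\cN(\lambda;X_a)\leq C\lambda^{d/2}v_g(X_a)$ for small $a$. We let $\lambda\to+\infty$ and then $a\to0$ in \eqref{glue}, and we use \eqref{lower}.

\paragraph{Cases (ii) and (iii).}
By \eqref{glue}, \eqref{glueW} and Proposition~\ref{prop}, for every $\eps>0$,
$$
N(\lambda)\leq W((1+\eps)\lambda)+\rO(\lambda^{d/2}),\qquad W(\lambda)\leq N((1+\eps)\lambda)+\rO(\lambda^{d/2}).
$$
By \eqref{lower}, $\lambda^{d/2}=\ro(N(\lambda))$, and therefore
\begin{equation}\label{negl}
\lambda^{d/2}=\ro(W(\lambda)).
\end{equation}
The remainders are thus absorbed by \eqref{absorb}, which proves the inequalities in (ii). By Lemma~\ref{lem1d}(b) and \eqref{absorb}, $W$ is continuous, and increasing where it is positive. So these inequalities mean that $\lambda_j\sim W^{-1}(j)$.

If $W(2\lambda)=\rO(W(\lambda))$, Lemma~\ref{lem1d}(b) gives $W((1+\eps)\lambda)\leq(1+C\sqrt\eps)W(\lambda)$, hence $N\sim W$. The last assertion follows from Lemma~\ref{lem1d}(c) and \eqref{negl}. \qed

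\subsection{Proof of Theorem \ref{thmB}}

Iterating \eqref{RV} gives Potter's bounds: for every $\eta>0$, uniformly in $y$ and $0<u\leq u'\leq1$,
\begin{equation}\label{potter}
C_\eta^{-1}(u'/u)^{\alpha(y)/2-\eta}\leq\frac{c(u',y)}{c(u,y)}\leq C_\eta(u'/u)^{\alpha(y)/2+\eta}.
\end{equation}
So \eqref{sublinear} holds, the spectrum is discrete, and $x\sim(1+\beta/2)u/c$ uniformly as $u\to0$. If $v_g(X)<+\infty$, then \eqref{potter} forces $\beta\leq\beta_c$ everywhere. Thus $\Theta=1$ and Theorem~\ref{thmA}(i) applies. From now on $v_g(X)=+\infty$, so that $N\sim W$.

Define $u_\lambda=u_\lambda(y)$ by $x(u_\lambda,y)=\lambda^{-1/2}$, and set $v_y(\lambda)=\int_{u_\lambda}^1\rho\,du$.

\begin{lemma}\label{lemseq}
Along any sequence of pairs $(y,\lambda)$ such that $\lambda\to+\infty$, $v_y(\lambda)\to+\infty$ and $\beta(y)\to\beta$, we have
$$
\frac{\gamma_nT_y(\lambda)}{\gamma_d\,\lambda^{d/2}v_y(\lambda)}\longrightarrow\Theta(\beta).
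$$
\end{lemma}

\begin{proof}
Set $R=1/u_\lambda\to+\infty$ and $\hat c(\xi)=c(u_\lambda\xi,y)/(\sqrt\lambda\,u_\lambda)$ for $0<\xi<R$. Let $\hat T$ be associated with the profile $\hat c$. By scaling, the quotient equals $\gamma_n\hat T(1;(0,R))/(\gamma_d\hat v)$, where $\hat v=\int_1^R\hat c^{-d}d\xi$. By \eqref{RV}, $\hat c$ converges locally uniformly on $(0,+\infty)$ to $c_*(\xi)=k\xi^{\alpha/2}$, where $k=1+\beta/2$ and $\alpha$ corresponds to $\beta$. By \eqref{potter}, the sets $\{\hat c\leq C\xi\}$ stay away from $0$. Fix $\eps>0$.

\smallskip\noindent\emph{Case $\beta>\beta_c$.}
By \eqref{potter}, there exists $\eta>0$ such that $\int_{r/4}^R\hat c^{-d}\leq Cr^{-\eta}$ for $r\geq4$. In particular $\hat v\to v_*=\int_1^{+\infty}c_*^{-d}$. We apply (R3) to the covering by $(0,1/r)$, $(r^{-2},r^2)$ and $(r,R)$, and Lemma~\ref{lem1d}(a) to the two outer intervals. For large $r$,
$$
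\hat T(1;(r^{-2},r^2))\leq\hat T(1;(0,R))\leq\hat T(1+\eps;(r^{-2},r^2))+Cr^{-\eta}.
$$
By (R2), letting $r\to+\infty$, all limit points of $\hat T(1;(0,R))$ lie between the numbers $T_*(1\pm2\eps)$, where $T_*$ is associated with $c_*$ on $(0,+\infty)$.

In the variable $x=\xi^{1-\alpha/2}$ we have $c_*=kx^{\beta/2}$, and $q_{\mu,\omega}(f)$ is $k^{-n}$ times the form of $P_{k^2\omega}-\mu$ evaluated at $x^{-n\beta/4}f$. By scaling, the eigenvalues of $P_\omega$ are $\omega^{2/(2+\beta)}\mu_j$. Hence $\gamma_nT_*(\mu)=k^{-n}A(\beta,n)\mu^{\delta_H/2}$. Since $v_*=k^{-n}/(n\beta/2-1)$, the result follows.

\smallskip\noindent\emph{Case $\beta\leq\beta_c$.}
Now $\hat v\to+\infty$ by Fatou's lemma. We apply (R3) to the covering by $(0,r^2)$, $(r,aR)$ and $(a^2R,R)$, with $r$ large and $a$ small, both fixed. By Lemma~\ref{lem1d}(a), the first interval contributes $\rO(1)=\ro(\hat v)$, and the third contributes $\rO(\hat v/v_y(\lambda))=\ro(\hat v)$. For the same reasons, $\int_r^{aR}\hat c^{-d}\sim\hat v$.

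We cut $(r,aR)$ into intervals $J$ whose endpoints have a ratio in $[1+\eps,1+3\eps]$. If $a$ is small, $\hat c$ is constant on each $J$ up to a factor $1+\rO(\eps)$, by \eqref{RV}. If $r$ is large, $|J|/\hat c\geq1/\eps$ on $J$, by \eqref{sublinear}. For a constant speed $\hat c$, the Dirichlet and Neumann versions of $\gamma_n\hat T(1;J)$ are
$$
\gamma_n\sum_j\big(\hat c^{-2}-\pi^2j^2/|J|^2\big)_+^{n/2}=\gamma_d|J|\hat c^{-d}+\rO(\hat c^{-n}).
$$
By (R1) and (R2), we get $\gamma_n\hat T(1;(0,R))=(1+\rO(\eps)+\ro(1))\gamma_d\hat v$.
\end{proof}

This proof also applies to a sequence of profiles $u^{\alpha_k/2}$ with $\alpha_k>\alpha_c$ and $\alpha_k\to\alpha<2$. For each fixed $k$ the quotient tends to $\Theta(\beta_k)$, so a diagonal choice of $\lambda$ shows that $\Theta$ is continuous.

By Lemma~\ref{lem1d}(a) and \eqref{potter}, $T_y(\lambda)\leq C\lambda^{d/2}v_y(\lambda)$ for large $\lambda$. Together with Lemma~\ref{lemseq} and the continuity of $\Theta$, this gives, for every $\eps>0$, all large $\lambda$ and all $y$,
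$$
\big|\gamma_n\lambda^{-d/2}T_y(\lambda)-\gamma_d\,\Theta(\beta(y))\,v_y(\lambda)\big|\leq\eps\,v_y(\lambda)+C_\eps .
$$
We integrate over $M$. Since $\Theta$ is bounded below, $\int_Mv_y(\lambda)\,dv_G\to+\infty$, and $dv_g=(1+\ro(1))\rho\,du\,dv_G$ as $u\to0$, we obtain $W\sim\Phi$. \qed

\subsection{Proof of Theorem \ref{thmC}}

If $\ell_\varpi=0$, then $c=\kappa(y)u^{\alpha(y)/2}$ satisfies (H2), and Theorem~\ref{thmB} applies.

Assume that $\ell_\varpi>0$. We take $\tilde g$ smooth and equal to $du^2+G$ on the collar, and $g=\tilde g$ outside the collar. Since $n/(2-\alpha)>d/2$ for $\alpha>\alpha_c$, we can fix $\alpha_c<\alpha_-<\alpha_+<2$ such that
$$
p:=\frac{n(2-\alpha_+)}{(2-\alpha_-)^2}>\frac d2 .
$$
All exponents below take their values in $[\alpha_-,\alpha_+]$, and we indicate them by subscripts. The spectra are discrete, by \eqref{hardy} and Rellich's theorem. For large $\lambda$, uniformly in $\alpha$, the function $\Phi_\alpha(\lambda)$ is comparable to
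$$
\Psi_\alpha(\lambda)=\int_M\lambda^{n/(2-\alpha(y))}\,dv_G(y).
$$
We will add to the exponent sparse bumps that are narrower than the wavelength. They increase $\Psi$ a lot, while the eigenfunctions only see their average.

Let $B$ be so large that $\vartheta=e^{-Bd/(2n)}\leq1/4$. For small $r$, let $\{y_i\}$ be a maximal $(r/\vartheta)$-separated subset of $M$, and set
$$
\psi_r=\min\big(1,(2-d_G(\cdot,\{y_i\})/r)_+\big),\qquad\ell=|\ln r|,\qquad\lambda=r^{\alpha_+-2}/\ell .
$$

\begin{lemma}\label{lembump}
Let $a$ be a Lipschitz exponent. If $r\leq r_0(a,B)$, then every exponent $\alpha$ such that $0\leq\alpha-a-B\psi_r/\ell\leq1/\ell$ satisfies
$$
N_\alpha(\lambda)\leq Ce^{-B(p-d/2)}\Phi_\alpha(\lambda),
$$
with $C$ independent of $a$, $B$, $r$ and $\alpha$.
\end{lemma}

\begin{proof}
For small $r$, the functions $\lambda^{n/(2-a)}$ and $\rho_a(u,\cdot)$, $r\leq u\leq1$, vary by a factor at most $2$ on each ball $B(y_i,r/\vartheta)$. These balls cover $M$. On $B(y_i,r)$ we have $\alpha\geq a+B/\ell$. Since $\ln\lambda\sim(2-\alpha_+)\ell$, this gives $\lambda^{n/(2-\alpha)}\geq\frac12e^{pB}\lambda^{n/(2-a)}$ there. Hence
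\begin{equation}\label{Psi}
\Psi_\alpha(\lambda)\geq C^{-1}\vartheta^ne^{pB}\,\Psi_a(\lambda)=C^{-1}e^{B(p-d/2)}\,\Psi_a(\lambda).
\end{equation}

We now bound $N_\alpha(\lambda)$. Since $\alpha\geq a$, we have $\cE_\alpha\geq\cE_a$. For $u<r$ we have $\lambda\rho_\alpha\leq w_\alpha/(\ell u^2)$, and \eqref{hardy} applies. For $r\leq u\leq1$ we have
$$
\rho_\alpha\leq e^{d/2}\rho_a\Big(1+\vartheta^{-n}\sum_i\mathbf 1_{B(y_i,2r)}\Big),\qquad\lambda r^2\rho_a\leq w_a/\ell .
$$
On the disjoint balls $D_i=B(y_i,r/(2\vartheta))$, the Poincar\'e inequality gives
$$
\int_{B(y_i,2r)}f^2\leq C\vartheta^n\int_{D_i}f^2+C(r/\vartheta)^2\int_{D_i}|\nabla_yf|^2 .
$$
Altogether, $\lambda\|f\|_\alpha^2\leq C\lambda\|f\|_a^2+C_B\,\ell^{-1}\cE_\alpha(f)$. For small $r$, the inequality $\cE_\alpha(f)<2\lambda\|f\|_\alpha^2$ therefore implies $\cE_a(f)<4C\lambda\|f\|_a^2$. Hence $N_\alpha(\lambda)\leq N_a(4C\lambda)$. By Theorem~\ref{thmB} for $a$, this is at most $C'\Psi_a(\lambda)$ when $r$ is small. We conclude by \eqref{Psi}.
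\end{proof}

Take $B_k=B$ constant and large if $\ell_\varpi<+\infty$, and $B_k\to+\infty$ otherwise. Define
$$
a_0=\alpha_-,\qquad a_k=a_{k-1}+B_k\psi_{r_k}/|\ln r_k|,\qquad\alpha=\lim_ka_k .
$$
By the definition of $\ell_\varpi$, we can choose $r_k\leq r_0(a_{k-1},B_k)$ arbitrarily small with $B_k/|\ln r_k|\leq C\varpi(r_k)$, where $C$ does not depend on $k$. We let $r_k$ decrease so fast that $\alpha\leq\alpha_+$, that $\alpha-a_k\leq1/|\ln r_k|$, and that
$$
\varpi(r_{k+1})\leq\tfrac12\varpi(r_k),\qquad\varpi(r_{k+1})/r_{k+1}\geq2\,\varpi(r_k)/r_k .
$$
Since $\varpi$ is increasing and $\varpi(r)/r$ is nonincreasing, for $s=d_G(y,y')$ we get
$$
|\alpha(y)-\alpha(y')|\leq C\sum_k\varpi(r_k)\min(1,s/r_k)\leq4C\varpi(s).
$$
So $\alpha\in C^\varpi$. Lemma~\ref{lembump} applies to $\alpha$ at every stage $k$, which proves the theorem. \qed

\subsection{Proof of Theorem \ref{thmD} and of Corollary \ref{cor}}

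Since the volume is infinite, $c(0^+)=0$. We first show that only an arbitrarily thin collar matters.

\begin{lemma}\label{lemcut}
Let $w,\rho$ be any weights that are locally bounded above and below on $(0,a_0]$. Let $\nu^N(\lambda,\omega)$ be the index of $q_{\lambda,\omega}$ on the smooth functions on $(0,a_0]$ that vanish near $0$. For $0<a<a_0$ and $\eps>0$ there exists $C$ such that, for $\lambda\geq1$ and $\omega\geq0$,
$$
\nu^N(\lambda,\omega)\leq\nu(\lambda,e^{-\eps}\omega;(0,a))+C\sqrt\lambda\,\mathbf 1_{\{\omega\leq C\lambda\}} .
$$
\end{lemma}

\begin{proof}
Imposing $f(a)=0$ lowers the index by at most one, and the index on $(a,a_0]$ is $\rO(\sqrt\lambda)$. This settles the case $\omega\leq C\lambda$. For $\omega>C\lambda$ we use the identity in (R3), with cutoffs supported in $[0,a)$ and $(a/2,a_0]$. If $C$ is large, the error is at most $(1-e^{-\eps})\omega\int wf^2$, and $q_{\lambda,e^{-\eps}\omega}$ is nonnegative on $(a/2,a_0]$.
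\end{proof}

Integrating in $\omega$ and using \eqref{negl}, we get
\begin{equation}\label{thin}
W(\lambda)\sim W(\lambda;(0,a))\qquad\text{for every fixed }a>0.
\end{equation}

\subsubsection{Stability of concave profiles}

We work near $0$, where $c$ is concave. We set $s=\int_0^uc^{n-1}$, $t=\ln s$ and $f=s^{1/2}F$. Then
$$
q_{\lambda,\omega}(f)=\int\Big(F'^2+\big(\tfrac14-V+\omega U\big)F^2\Big)dt,\qquad U=s^2c^{2-2n},\quad V=\lambda s^2c^{-2n}.
$$
Concavity gives $u/n\leq\sqrt U\leq u$ and $0\leq uc'/c\leq1$. Since $c\geq u$ near $0$, we have $u\leq Cs^{1/n}$. The derivatives with respect to $t$ are
\begin{equation}\label{logder}
(\ln U)'=2-2(n-1)\sqrt U\,\frac{c'(u)}{c(u)},\qquad(\ln V)'=2-2n\sqrt U\,\frac{c'(u)}{c(u)},
\end{equation}
so that $|U'|\leq2nU$. Since $d(c^n)/ds=nc'(u)$, the function $c^n$ is concave in $s$. Hence \emph{$V$ is nondecreasing}. It tends to $0$ as $t\to-\infty$, because $V\leq\lambda u^2/c^2$.

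Fix $0<\theta<\min(1,\theta_0)/(2n)$ and set $\varphi=e^{\theta t}$. For $|\sigma|\leq2$, let $\nu_\sigma(\omega,\tau)$ be the index on $C_0^\infty(-\infty,\tau)$ of the above form, with $V$ replaced by
$$
V_\sigma=V+\sigma\varphi\,(1+V).
$$
This perturbation can be compensated by small changes of $\omega$ and $\tau$, with $\lambda$ kept fixed.

\begin{lemma}\label{lemstab}
For every $\eps\in(0,1)$ there exists $\tau_0$ such that, for all $\tau\leq\tau_0$, $\lambda>0$ and $\omega\geq0$, the function $\sigma\mapsto\nu_\sigma(e^{\eps\sigma}\omega,\tau-\eps\sigma)$ is nonincreasing on $[-2,2]$.
\end{lemma}

\begin{proof}
It suffices to prove this with $-\infty$ replaced by a finite $t_0$, provided that $\tau_0$ does not depend on $t_0$. Set $b=\tau-\eps\sigma$ and $\omega_\sigma=e^{\eps\sigma}\omega$. The Dirichlet eigenvalues of $-\partial_t^2+\frac14-V_\sigma+\omega_\sigma U$ on $(t_0,b)$ are simple and of class $C^1$ in $\sigma$. If $F$ is a normalized eigenfunction, the Hadamard and Feynman--Hellmann formulae show that the derivative of the eigenvalue is $\eps R-J$, where
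$$
R=F'(b)^2+\omega_\sigma\int UF^2>0,\qquad J=\int\varphi\,(1+V)F^2 .
$$
It is enough to show that $J<\eps R$ whenever the eigenvalue is zero. Set $S=R+J$ and $h=(\omega_\sigma U+2\varphi(1+V))F^2$, so that $\int h\leq2S$. We may assume that $\varphi\leq1/2$.

Let $E=F'^2+(V_\sigma-\frac14-\omega_\sigma U)F^2$. Since $V'\geq0$, we have $E'=(V_\sigma'-\omega_\sigma U')F^2\geq-2nh$. As $E(b)=F'(b)^2$, we get $E\leq CS$, and hence
\begin{equation}\label{energy}
F'^2+\big(V-\tfrac14\big)F^2\leq CS+h .
\end{equation}
Let $t_*\in[t_0,b]$ be such that $V<\frac14$ on $(t_0,t_*)$ and $V\geq\frac14$ on $(t_*,b)$. For $t\geq t_*$, \eqref{energy} gives $F(t)^2\leq(b-t)\int_t^bF'^2\leq CS(1+b-t)^2$. On $(t_0,t_*)$ the equation gives $(F^2)''\geq-2h$, and $(F^2)'(t_0)=0$. So $(F^2)'\geq-4S$ there, and $F(t)^2\leq F(t_*)^2+4S(t_*-t)$. Thus $F^2\leq CS(1+b-t)^2$ on the whole interval. Using \eqref{energy} again,
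$$
(1+V)F^2\leq CS(1+b-t)^2+h .
$$
We multiply by $\varphi$ and integrate. This gives $J\leq Ce^{\theta b}(R+J)$, with $C=C(n,\theta)$. Hence $J<\eps R$ if $\tau_0$ is sufficiently negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(i)]
Let $0=\eta_1\leq\eta_2\leq\cdots$ be the eigenvalues of $(M,G)$. Given $\eps\in(0,1)$, fix $K$ such that $\#\{k\mid\eta_k<\omega\}$ is within a factor $e^\eps$ of $\gamma_nv_G(M)\omega^{n/2}$ for $\omega\geq K$.

Set $p_\pm=1\pm s^{2\theta}$. On a thin collar $X_{a_0}$, the form $\cE-\lambda\|\cdot\|^2$ lies between the two forms built on $du^2+G$ with the weights $(p_\pm w,p_\mp\rho)$. For these the variables separate. The substitution $f=(s/p_\pm)^{1/2}F$ turns the resulting one-dimensional forms into
$$
\int\Big(F'^2+\big(\tfrac14-V+\omega U+\rO(\varphi^2)(1+V)\big)F^2\Big)dt,\qquad\omega=\eta_k.
$$
Fix $\tau\leq\tau_0$ so negative that, for $t<\tau+2$, we have $u<a_0$, $e^2KU\leq\varphi$, and the term $\rO(\varphi^2)$ is at most $\varphi$ in absolute value. We use Dirichlet bracketing for the lower bound. For the upper bound we use Neumann bracketing at $u=a_0$ and Lemma~\ref{lemcut}. This gives
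$$
\sum_k\nu_{-1}(\eta_k,\tau+2\eps)\leq N(\lambda^-)\leq\sum_k\nu_1(e^{-\eps}\eta_k,\tau-2\eps)+\rO(\lambda^{d/2}),
$$
where $N(\lambda^-)$ is the left limit. By the inequality $e^2KU\leq\varphi$ and Lemma~\ref{lemstab},
\begin{align*}
\nu_1(e^{-\eps}\eta_k,\tau-2\eps)&\leq\nu_2(e^{-\eps}\eta_k+e^2K,\tau-2\eps)\leq\nu_0(e^{-3\eps}\eta_k+K,\tau),\\
\nu_{-1}(\eta_k,\tau+2\eps)&\geq\nu_{-2}((\eta_k-K)_+,\tau+2\eps)\geq\nu_0(e^{2\eps}(\eta_k-K)_+,\tau).
\end{align*}
Let $a$ be the depth at which $t=\tau$, and let $-\omega_j$ be the negative eigenvalues of $H_\lambda$ on $(0,a)$. Then $\nu_0(\omega,\tau)=\#\{j\mid\omega_j>\omega\}$, and therefore
$$
\sum_j\#\{k\mid\eta_k<K+e^{-2\eps}\omega_j\}\leq N(\lambda^-)\leq\sum_{\omega_j>K}\#\{k\mid\eta_k<e^{3\eps}\omega_j\}+\rO(\lambda^{d/2}).
$$
By the choice of $K$, the first sum is at least $e^{-C\eps}W(\lambda;(0,a))$ and the second is at most $e^{C\eps}W(\lambda;(0,a))$. We conclude by \eqref{thin}, \eqref{negl} and the continuity of $W$.
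\end{proof}

\subsubsection{The endpoint regime}

\begin{proof}[Proof of Theorem \ref{thmD}(ii)]
Since $uc'/c\to1$, l'H\^opital's rule gives $s\sim uc^{n-1}/n$, that is, $\sqrt U\sim u/n$. By \eqref{logder}, $(\ln U)'\to2/n$ and $(\ln V)'\to0$ as $u\to0$. Fix $a$ such that $(\ln U)'\geq1/n$ and $(\ln V)'\leq1/(10n)$ for $u<a$. By (i) and \eqref{thin}, it suffices to study the eigenvalues $-\omega_j$ of $H_\lambda$ on $(0,a)$.

As $\lambda\to+\infty$ we have $z(\lambda)\to0$. We translate $t$ so that $u=z(\lambda)$ becomes $t=0$. The interval is then $(-\infty,b)$, with $b\to+\infty$. By the definition of $z(\lambda)$, the equation $F''=(\frac14-V)F$ has a solution that is positive on $(-\infty,0)$, decays at $-\infty$, and satisfies $F(0)=0$, $F'(0)=-1$. This forces $V(0)>\frac14$. Now $V/V(0)\to1$ locally uniformly, and $F$ has no negative zero. By Sturm comparison, $V\to\frac14$ locally uniformly, and so $F(t)\to-t$ locally uniformly. On $(-\infty,0)$, $F$ is first convex and increasing, and then concave. Hence it is unimodal, and $F(t)\leq|t|$.

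Set $\hat U=U/U(0)$ and write $\omega=k^2/U(0)$. Then $\hat U\to e^{2t/n}$ locally uniformly, and $\hat U\leq e^{t/n}$ for $t\leq0$. On $[0,b]$, for large $\lambda$,
\begin{equation}\label{right}
\hat U\geq e^{t/n},\qquad V\leq e^{t/(10n)},\qquad\text{and hence}\qquad\sup_{[0,b]}\frac{V-1/4}{\hat U}\longrightarrow0 .
\end{equation}

\smallskip\noindent\emph{The first eigenvalue.}
Fix $k>0$. By Sturm's oscillation theorem, $\nu(\lambda,\omega;(0,a))$ is the number of zeros in $(-\infty,b)$ of the solution $Y$ of $Y''=(\frac14-V+k^2\hat U)Y$ that decays at $-\infty$. For $t\leq-1$ we can write $Y=Fm$, where
$$
m(t)=1+k^2\int_{-\infty}^t\Big(\int_r^t\frac{F(r)^2}{F(r')^2}\,dr'\Big)\hat U(r)\,m(r)\,dr .
$$
By unimodality, $F(r')\geq\min(F(r),F(-1))$. So the inner integral is at most $4|r|^3$ for large $\lambda$. By iteration, $1\leq m(t)\leq1+C_ke^{t/(2n)}$, uniformly in $\lambda$. It follows that $Y$ converges in $C^1_{\rm loc}(\R)$ to the unique solution of $Y_\infty''=k^2e^{2t/n}Y_\infty$ such that $Y_\infty=-t+\ro(1)$ at $-\infty$. In terms of modified Bessel functions, since $K_0(\zeta)=-\ln(\zeta/2)-\gamma_E+\ro(1)$ as $\zeta\to0$,
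$$
Y_\infty=n\Big(K_0(\zeta)+\big(\ln(nk/2)+\gamma_E\big)I_0(\zeta)\Big),\qquad\zeta=nk\,e^{t/n}.
$$
If $nk<2e^{-\gamma_E}$, then $Y_\infty$ changes sign, so $Y$ has a zero for large $\lambda$. If $nk>2e^{-\gamma_E}$, then $Y_\infty>0$ and $Y_\infty'(t_1)>0$ for some $t_1>0$. For large $\lambda$, $Y$ is then positive on $(-\infty,t_1]$, and by \eqref{right} it is convex and increasing on $[t_1,b]$. So it has no zero. Therefore
$$
\sqrt{\omega_1}\sim\frac{2e^{-\gamma_E}}{n\sqrt{U(0)}}\sim\frac{2e^{-\gamma_E}}{z(\lambda)} .
$$

\smallskip\noindent\emph{The other eigenvalues.}
The form is nonnegative on $(-\infty,0)$. Imposing a Dirichlet condition at $t=0$, we see that $\#\{j\geq2\mid\omega_j>\omega\}$ is at most the index on $(0,b)$. By \eqref{right}, for any $k_0>0$ and large $\lambda$, this index vanishes for all $k\geq k_0$. For $k\leq1$, the potential is nonnegative where $e^{t/n}\geq k^{-20/9}$, and $V\leq k^{-2/9}$ elsewhere. So the index is at most $1+Ck^{-1/9}|\ln k|$, which is integrable on $(0,1)$ against $d(k^n)$. Hence $\sum_{j\geq2}\omega_j^{n/2}=\ro(U(0)^{-n/2})=\ro(\omega_1^{n/2})$.
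\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem~\ref{thmD}(ii) applies, and we need $\ln z(\lambda)$ up to $\ro(1)$. With $\ell=|\ln u|$ and $Y=(w/u)^{1/2}f$, we have $q_{\lambda,0}(f)=\int(Y'^2+QY^2)\,d\ell$, where
$$
Q=\Big(\frac n2-\frac{p(n-1)}{2\ell}\Big)^2+\frac{p(n-1)}{2\ell^2}-\frac{n^2}4\Big(\frac L\ell\Big)^{2p}.
$$
This function is increasing for large $\ell$. Set $\sigma=n^2p/(2L)$ and $\ell=L+\frac{n-1}n+\sigma^{-1/3}r$. Up to a positive factor, the operator becomes $-\partial_r^2+\sigma^{-2/3}Q$. Taylor's formula gives $\sigma^{-2/3}Q=r+\rO(L^{-1/2})$ for $|r|\leq L^{1/12}$.

Let $|r_0|\leq3$. The lowest Dirichlet eigenvalue of $-\partial_r^2+r$ on $(r_0,+\infty)$ is $r_0+a_1$. The ground states of this operator and of $-\partial_r^2+\sigma^{-2/3}Q$ decay exponentially, uniformly in $L$. We cut each of them off near $r=L^{1/12}$ and use it as a test function for the other operator. This shows that the two lowest eigenvalues differ by $\rO(L^{-1/2})$. Hence $z(\lambda)$ corresponds to $r_0=-a_1+\rO(L^{-1/2})$, that is,
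$$
n|\ln z(\lambda)|=nL+n-1-a_1(2nL/p)^{1/3}+\rO(L^{-1/6}).
$$
The corollary follows.
\end{proof}

\subsubsection{A layered counterexample}

\begin{proof}[Proof of Theorem \ref{thmD}(iii)]
On the collar we take $\bar g=(1+u)^2du^2+G$, with $G$ smooth, and $c=c_k:=10^ku_k$ on $(u_{k+1},u_k]$. Here $u_1=1$, and the $u_{k+1}\leq u_k/20$ will be chosen inductively. The function $c$ is nondecreasing, and $c\geq10^ku$ on $(0,u_k]$. The volume is infinite if the $u_k$ decrease fast enough. Below, $k\geq2$, and $C_k$ denotes constants that do not depend on $u_k,u_{k+1},\dots$

Let $\Lambda_k$ be the lowest eigenvalue of $-\rho^{-1}\partial_uw\partial_u$ on $(0,u_k)$, with the Neumann condition at $u_k$. By \eqref{hardy}, and by testing on $[u_k/2,u_k]$, we have $\frac14\leq100^{-k}\Lambda_k\leq\pi^2$. Neumann bracketing at $u_k$ gives $W(\Lambda_k)\leq C_k$, because $(0,u_k)$ contributes nothing.

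Let $f$ be the corresponding ground state, with $f(u_k)=1$. It is positive and nondecreasing, and it is concave on $(u_{k+1},u_k)$. So $f\geq\frac12$ on $[3u_k/4,u_k]$, and
$$
\Lambda_k\int_0^{u_k}u\rho f^2\geq C^{-1}c_k^{1-n}.
$$
By \eqref{hardy}, $\Lambda_k\int_0^{u_{k+1}}\rho f^2\leq\frac12\int_0^{u_k}wf'^2$. Hence $\int_0^{u_k}wf'^2\leq2\Lambda_ku_kc_k^{-1-n}$, and \eqref{hardy} gives $\int_0^{u_k}wf^2\leq Cu_kc_k^{1-n}$.

Extend $f$ affinely to $[u_k,1]$, with $f(1)=0$. If $\psi$ is a normalized eigenfunction of $(M,G)$ with eigenvalue $\omega$, then
\begin{align*}
\cE(f\psi)-\Lambda_k\|f\psi\|^2&=\int_0^1\Big(\frac{wf'^2}{1+u}+(1+u)(\omega w-\Lambda_k\rho)f^2\Big)du\\
&\leq C_k(1+\omega)+(C\omega u_k-C^{-1})\,c_k^{1-n}.
\end{align*}
Since $n\geq2$, we have $c_k^{1-n}\to+\infty$ as $u_k\to0$. Taking $u_k$ small, we make this quantity negative for as many $\psi$ as we wish. In particular we can ensure that $N(\Lambda_k)\geq kW(\Lambda_k)$ for every $k$.
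\end{proof}

\section{Discussion and open problems}

\paragraph{The role of monotonicity.}
Proposition~\ref{prop} uses (H1) only through the Hardy inequality, and it never uses the relation between $w$ and $\rho$. It thus holds for any two weights satisfying (H2) and \eqref{hardy}. This includes the acoustic operator with a mass density $1/w$ that increases with depth. We do not know what replaces \eqref{defW} when the Hardy inequality fails.

\paragraph{Rough exponents.}
The examples of Theorem~\ref{thmC} are supercritical. Whether \eqref{explicit} holds for every continuous exponent with $\max\alpha=\alpha_c$ is not decided here.

\paragraph{Remainders.}
Our results concern leading terms only. It would be interesting to estimate $N-W$ for smooth variable exponents, and to extend Theorem~\ref{thmD} to profiles that depend on $y$.

\appendix
\section{Appendix}

\subsection{Variational rules}\label{app:var}

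The \emph{index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. For an open set $\Omega\subset X\setminus M$, we denote by $\cN(\lambda;\Omega)$ the index of $\cE-\lambda\|\cdot\|^2$ on $C_0^\infty(\Omega)$. In particular $\cN(\lambda;X\setminus M)=N(\lambda^-)$. The following standard rules hold for $\fn=\cN$ and for $\fn=\nu_y(\cdot,\omega;\cdot)$ with $\omega\geq0$ fixed. By integration they also hold for $T_y$ and $W$.

\begin{itemize}
\item[(R1)] \emph{Bracketing.} If the $\Omega_i\subset\Omega$ are disjoint, then $\sum_i\fn(\lambda;\Omega_i)\leq\fn(\lambda;\Omega)$. If they fill $\Omega$ up to a null set, then $\fn(\lambda;\Omega)$ is at most the sum of the indices computed with no boundary condition on the interfaces.

\item[(R2)] \emph{Comparison.} Suppose that $w$, $\rho$ and $\bar g$ are changed by factors in $[1/s,s]$. Then the new count at $\lambda$ lies between the old counts at $s^{-C}\lambda$ and $s^C\lambda$, with $C=C(n)$. This follows by comparing Rayleigh quotients.

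\item[(R3)] \emph{Localization.} Let $(\chi_i)$ be a locally finite family of smooth functions on $\Omega$, with $\chi_i$ supported in $\Omega_i\subset\Omega$ and $\sum\chi_i^2=1$. The map $f\mapsto(\chi_if)_i$ is isometric, and we have the IMS identity (see \cite{Si})
$$
\sum_i\cE(\chi_if)=\cE(f)+\int w\sum_i|\nabla\chi_i|^2f^2 .
$$
Suppose that $\Omega$ is an interval, or lies in a collar where $\bar g=du^2+G$, and that $\sum|\nabla\chi_i|^2\leq\eta u^{-2}$. Then \eqref{hardy} gives
$$
\fn(\lambda;\Omega)\leq\sum_i\fn\big((1+C_H\eta)\lambda;\Omega_i\big).
$$
For a covering by intervals in $u$ whose overlaps are disjoint and have length at least $L$ in the variable $\ln u$, one can take $\eta=CL^{-2}$. If instead the $\nabla\chi_i$ are supported in a fixed compact subset of $X\setminus M$, the inequality holds for any $\bar g$, with $\lambda+C$ in place of $(1+C_H\eta)\lambda$.
\end{itemize}

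\subsection{Nonsingular Weyl laws}\label{app:weyl}

We use the following theorem, which goes back to Birman and Solomyak and is proved on manifolds in \cite{BNR}. Consider a smooth compact manifold with boundary, of dimension $d\geq2$, with a measurable metric that is bounded above and below by multiples of a smooth one. Then its Dirichlet counting function is equivalent to $\gamma_d\,\mathrm{Vol}\,\lambda^{d/2}$. The Weyl law for $(M,G)$ follows from the smooth case by comparison. We also need a local version.

\begin{lemma}\label{localweyl}
For every $\eps>0$ there exist $K\geq1$ and $r_0>0$ with the following property. If $D\subset M$ is open with diameter at most $r_0$, if $0<\ell\leq r_0$ and if $\omega\geq K\ell^{-2}$, then
$$
N_D(\omega)\leq(1+\eps)\gamma_nv_G(D^\ell)\,\omega^{n/2},\qquad\gamma_nv_G(D)\,\omega^{n/2}\leq(1+\eps)N_{D^\ell}(\omega).
$$
\end{lemma}

\begin{proof}
If $r_0$ is small, $D^\ell$ lies in a chart in which $G$ is as close to the Euclidean metric as we wish. Consider a grid of side $s=\ell/(4\sqrt n)$ in this chart. The closed cubes that meet $D$ cover $D$ and are contained in $D^\ell$. The Dirichlet and Neumann counting functions of a Euclidean cube of side $s$ lie between the two numbers $\gamma_ns^n(\sqrt\omega\pm\pi\sqrt n/s)_+^n$. For large $K$, bracketing gives both inequalities.
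\end{proof}

\end{document}
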